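\documentclass[11pt,fleqn,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{summary}[theorem]{Summary}

\newcommand{\C}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cW}{\mathcal W}
\newcommand{\cN}{\mathcal N}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\nrank}{nrank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dist}{dist}

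\title{Solving singular eigenvalue problems\\ by an arbitrary rank-completing perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hochstenbach, Mehl, and Plestenjak showed that, after a generic rank-completing perturbation, the eigenvalues of a singular pencil can be recognized by orthogonality relations of eigenvectors. We remove the genericity assumption. For matrix polynomials of any degree and Jordan structure, and for every rank-completing perturbation, the regular part is obtained by pairing the left and right Jordan chains that satisfy these relations. If the rank of the perturbation is too large by $s$, no false eigenvalue is returned, and the loss at each eigenvalue is no worse than the removal of its $2s$ largest Jordan blocks. This bound is sharp. We also give a version for inexact data that needs a single rank decision and recovers the regular part with an error linear in the noise, even when true and fake eigenvalues coincide.
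\end{abstract}

\section{Introduction}\label{sec:intro}
We are concerned with the eigenvalues of an $n\times n$ pencil $P(\lambda)=A-\lambda B$, or more generally of a matrix polynomial $P(\lambda)$, whose normal rank
\[
\nrank P:=\max_{\zeta\in\C}\,\rank P(\zeta)=n-k
\]
is less than $n$. The eigenvalues are the points at which the rank falls below $n-k$. We refer to them, together with their partial multiplicities, as the \emph{regular part} of $P$.

The classical way to extract the regular part is the staircase algorithm \cite{VD79}, which takes a sequence of rank decisions. Hochstenbach, Mehl, and Plestenjak \cite{HMP1} proposed to solve instead one regular problem
\begin{equation}\label{eq:UDV}
T(\lambda)=P(\lambda)+UD(\lambda)V^\top,
\end{equation}
where $U,V\in\C^{n,k}$ have full column rank and $D$ is regular of size $k\times k$. (We absorb their parameter $\tau$ into $D$, and use transposes in place of conjugate transposes.) Their main result \cite[Thms.~4.3 and 4.6, Summary~4.7]{HMP1} concerns pencils, generic $U$ and $V$, and a diagonal $D$ that shares no eigenvalue with $P$. It states that the regular part of $P$ is a direct summand of $T$, and that the remaining, fake, eigenvalues of $T$ are the ``prescribed'' eigenvalues of $D$ and some simple ``random'' ones. An eigenvalue is a true eigenvalue of $P$ exactly when its right and left eigenvectors satisfy
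\begin{equation}\label{eq:test}
V^\top x=0\quad\text{and}\quad U^\top y=0.
\end{equation}

This theory has since been extended to projection and augmentation \cite{HMP2} and to Hermitian pencils \cite{HMP3}; see also \cite{MMW17} for $k=1$ and the survey \cite[Sec.~14.4]{EKN}. For matrix polynomials it was proved in \cite[Thm.~3.2]{HMPpoly} under the assumption that all eigenvalues of $P$ are semisimple, and the general case was left open there. Condition numbers of simple true eigenvalues are analyzed in \cite{KP}, building on \cite{LN}. All these results concern generic or random perturbations, and with good reason. For other perturbations a true Jordan block may be absorbed by a longer one, and \eqref{eq:test} may hold at a point that is not an eigenvalue of $P$.

We show that the regular part can nevertheless be read off from \emph{every} rank-completing perturbation. Let $\cX$ and $\cY$ be the spaces of right and left Jordan chains of $T$ at $\lambda_0$ all of whose vectors satisfy \eqref{eq:test}. Left and right chains are paired by a bilinear form, and the Jordan structure of $P$ at $\lambda_0$ turns out to be that of
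\[
\cW=\cX/(\cX\cap\cY^\perp).
\]
In fact we prove a statement without any hypothesis. Let $P$ and $E$ be matrix polynomials of the same size, let $T=P+E$, and put
\begin{equation}\label{eq:s}
s=\nrank P+\nrank E-\nrank T\ \ge 0.
\end{equation}
If $e_1\ge e_2\ge\cdots$ are the partial multiplicities of $P$ at $\lambda_0$ and $\nu_1\ge\nu_2\ge\cdots$ are the sizes of the Jordan blocks of $\cW$, then
\[
e_{i+2s}\le\nu_i\le e_i\qquad\text{for all }i
\]
(Theorem~\ref{thm:main}), and the shift $2s$ is optimal. Rank-completing perturbations have $s=0$. For these we also identify the other parts of the root space of $T$ (Theorem~\ref{thm:four}). This gives a necessary and sufficient condition for the regular part to be preserved, and settles the case left open in \cite{HMPpoly}. Our second main result (Theorem~\ref{thm:stable}) shows that the recovery is stable under arbitrary small errors in the data. It is not asymptotic, allows multiple eigenvalues, and requires no separation between true and fake eigenvalues.

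Several ingredients are classical. The splitting of the root space is modeled on the Kalman decomposition \cite{Kal63}, in which $\cW$ corresponds to the part that is neither controllable nor observable. The geometry of matrices whose ranks add is treated in \cite{MS74}. Interlacing between the invariant factors of $P$ and of $T$ goes back to \cite{Tho80}, and generic perturbations that leave a pencil singular are studied in \cite{DD07}. Those results compare $T$ with $P$, whereas our aim is to locate the regular part of $P$ inside $T$.

Section~\ref{sec:prelim} collects two lemmas, and Section~\ref{sec:motiv} describes situations in which genericity is not available. The exact theory is developed in Section~\ref{sec:main} and the method for inexact data in Section~\ref{sec:method}. Section~\ref{sec:ex} contains examples, including those that show sharpness, and Section~\ref{sec:concl} concludes.

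\section{Preliminaries}\label{sec:prelim}
All matrix polynomials are complex and of degree at most $d$, where $d\ge1$ is fixed. The structure of $F$ at $\infty$ is that of $\lambda^dF(1/\lambda)$ at $0$. It is therefore enough to prove local statements at a finite point $\lambda_0$.

Put $t=\lambda-\lambda_0$. Let $\cO$ be the ring of germs of holomorphic functions at $\lambda_0$, and $\cK$ the field of meromorphic germs. An $\cO$-module of finite dimension over $\C$ is a vector space with a nilpotent map $t$. Its \emph{type} is the nonincreasing list of the sizes of the Jordan blocks of $t$, continued by zeros. The type determines the module up to isomorphism, and the dual space has the same type.

An $m\times n$ matrix polynomial $F$ of normal rank $r$ has a local Smith form
\[
F=F_1\begin{bmatrix}\diag(t^{e_1},\dots,t^{e_r})&0\\0&0\end{bmatrix}F_2,
\]
where $F_1,F_2$ are invertible over $\cO$ and $e_1\ge\dots\ge e_r\ge0$ are the partial multiplicities. We set $e_i=0$ for $i>r$. With $\ker F\subseteq\cK^n$ denoting the null space over $\cK$, define
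\[
\Lambda(F)=\{x\in\cK^n: Fx\in\cO^m\},\qquad \cZ(F)=\Lambda(F)/(\cO^n+\ker F),
\]
and $\langle y,x\rangle_F=\Res_{\lambda_0}\,y^\top Fx$. We call $\cZ(F)$ the \emph{root space}. It is a local form of the zero module of \cite{WS81}; see \cite{DN20} for the related root polynomials. The following two lemmas are standard, and we include their short proofs.

\begin{lemma}\label{lem:root}
The type of $\cZ(F)$ is $(e_i)$. A vector $x\in\cK^n$ satisfies $\langle y,x\rangle_F=0$ for all $y\in\Lambda(F^\top)$ if and only if $x\in\cO^n+\ker F$. Hence $\langle\cdot,\cdot\rangle_F$ induces a nondegenerate pairing of $\cZ(F^\top)$ with $\cZ(F)$, and $\langle ty,x\rangle_F=\langle y,tx\rangle_F$.
\end{lemma}

\begin{proof}
Replacing $x$ by $F_2x$ and $y$ by $F_1^\top y$, we may assume that $F$ is in local Smith form. Then
\[
\Lambda(F)=t^{-e_1}\cO\oplus\dots\oplus t^{-e_r}\cO\oplus\cK^{n-r},\qquad
\langle y,x\rangle_F=\sum_{i=1}^r\Res\,(t^{e_i}y_i)\,x_i .
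\]
The first formula gives the type. In the second, $t^{e_i}y_i$ runs through $\cO$, and $\Res(fx_i)=0$ for all $f\in\cO$ if and only if $x_i\in\cO$.
\end{proof}

If $F$ is regular, each element of $\cZ(F)$ is represented by a unique principal part
\begin{equation}\label{eq:chain}
x=x_1t^{-\ell}+\dots+x_\ell t^{-1},
\end{equation}
and $Fx\in\cO^n$ says that $x_1,\dots,x_\ell$ is a Jordan chain. For a regular pencil $F=A-\lambda B$ we have $Fx=-Bx_\ell$. The map $x\mapsto\Res x=x_\ell$ then identifies $\cZ(F)$ with the usual root subspace in $\C^n$, and
\begin{equation}\label{eq:pencilpair}
\langle y,x\rangle_F=-(\Res y)^\top B\,(\Res x),\qquad
\langle y,\lambda x\rangle_F=-(\Res y)^\top A\,(\Res x).
\end{equation}

Let $g(\cZ)$ denote the least number of generators of a finite-dimensional module $\cZ$. It equals both $\dim\cZ/t\cZ$ and the dimension of the kernel of $t$. Hence it does not increase on passing to a quotient or a submodule. Clearly $g(\cZ)\le g(\cZ')+g(\cZ/\cZ')$ for a submodule $\cZ'$.

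\begin{lemma}\label{lem:inter}
Let $\cZ$, a submodule $\cZ'$, and $\cZ''=\cZ/\cZ'$ have the types $(e_i)$, $(e_i')$, and $(e_i'')$. Then
\[
e_{i+g(\cZ'')}\le e_i'\le e_i\quad\text{and}\quad e_{i+g(\cZ')}\le e_i''\le e_i\qquad\text{for all }i.
\]
\end{lemma}

\begin{proof}
The number of $i$ with $e_i>j$ is $g(t^j\cZ)$. Since $t^j\cZ/t^j\cZ'$ is an image of $\cZ''$, we have $0\le g(t^j\cZ)-g(t^j\cZ')\le g(\cZ'')$. Since $t^j\cZ$ maps onto $t^j\cZ''$ with kernel contained in $\cZ'$, we have $0\le g(t^j\cZ)-g(t^j\cZ'')\le g(\cZ')$. These inequalities for all $j\ge0$ are the assertion.
\end{proof}

We also use minimal bases \cite{For75}. A minimal basis $X_F(\lambda)$ of $\ker F$ is a matrix polynomial whose columns span $\ker F$ and whose column degrees are the right minimal indices $m_i$. It has full column rank at every point of $\C$. So does the matrix obtained by reversing each column with respect to its own degree, which takes the place of $X_F$ at $\infty$. The polynomial null vectors of degree at most $j$ form a space of dimension $\sum_i\max(j+1-m_i,0)$. We write $Y_F$ for a minimal basis of $\ker F^\top$.

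\section{Motivation}\label{sec:motiv}
We mention three situations that lie outside the generic theory.

\subsection{Symmetric problems}\label{sec:sym}
If $P$ is real symmetric, it is natural to take $V=U$ real. It was noted in \cite[Rem.~4.8]{HMP1} that the test \eqref{eq:test} then runs into difficulty, and \cite{HMP3} avoids the problem by using complex Hermitian perturbations. For example, the pencil
\begin{equation}\label{eq:P1}
P_1(\lambda)=\begin{bmatrix}0&-\lambda&1\\-\lambda&0&0\\1&0&0\end{bmatrix}
\end{equation}
has normal rank $2$ and no eigenvalues. For $u=[0\ \,0\ \,1]^\top$ we get $\det(P_1+uu^\top)=-\lambda^2$. Up to scaling, the only right or left eigenvector at $0$ is $[0\ \,1\ \,0]^\top$. It is orthogonal to $u$, so \eqref{eq:test} wrongly accepts $0$.

\subsection{Sparse problems}
For large problems one would like $U$ and $V$ to consist of coordinate vectors. Meerbergen and Wang \cite{MW} obtain such matrices from the pivots of an LU factorization and use them in the bordered pencil
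\[
\begin{bmatrix}P&U\\V^\top&0\end{bmatrix}=\begin{bmatrix}P&0\\0&0\end{bmatrix}+\begin{bmatrix}0&U\\V^\top&0\end{bmatrix}.
\]
This is a rank-completing perturbation of $\diag(P,0)$ of rank $2k$. Pivoting ensures that it is regular, but not that it is generic.

\subsection{Unknown normal rank}
The number $k$ has to be computed. If $T$ is regular, then the rank of the perturbation is at least $k$, but it may be larger. One would like to know which conclusions remain valid in that case.

\section{Arbitrary rank-completing perturbations}\label{sec:main}
Let $P$ and $E$ be $m\times n$ matrix polynomials and $T=P+E$. We call $E$ \emph{rank-completing} if $m=n$, $T$ is regular, and $\nrank P+\nrank E=n$. This includes the more general perturbations mentioned in \cite[Rem.~4.1]{HMP1}. For the moment, however, we assume nothing about $P$ and $E$. Put
\[
\Lambda_r=\Lambda(T)\cap\ker E,\qquad\Lambda_l=\Lambda(T^\top)\cap\ker E^\top,
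\]
and let $\cX\subseteq\cZ(T)$ and $\cY\subseteq\cZ(T^\top)$ be the images of $\Lambda_r$ and $\Lambda_l$. Let $\cY^\perp\subseteq\cZ(T)$ be the annihilator of $\cY$ under $\langle\cdot,\cdot\rangle_T$, and set
\[
\cW=\cX/(\cX\cap\cY^\perp).
\]
If $T$ is regular and of the form \eqref{eq:UDV}, then $\ker E=\ker V^\top$. In this case $\cX$ consists of the Jordan chains \eqref{eq:chain} with $V^\top x_j=0$ for all $j$, and $\cY$ of the left Jordan chains with $U^\top y_j=0$ for all $j$.

\begin{theorem}\label{thm:main}
Let $P$ and $E$ be arbitrary $m\times n$ matrix polynomials, let $s$ be given by \eqref{eq:s}, and let $\lambda_0\in\C\cup\{\infty\}$. If $(e_i)$ are the partial multiplicities of $P$ at $\lambda_0$ and $(\nu_i)$ is the type of $\cW$, then
\begin{equation}\label{eq:main}
e_{i+2s}\le\nu_i\le e_i\qquad\text{for all }i\ge1.
\end{equation}
If $s=0$, then sending the class of $x\in\Lambda_r$ in $\cW$ to its class in $\cZ(P)$ is an isomorphism $\cW\cong\cZ(P)$.
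\end{theorem}

\begin{proof}
On $\ker E$ we have $Tx=Px$. Therefore $\Lambda_r=\Lambda(P)\cap\ker E$, likewise $\Lambda_l=\Lambda(P^\top)\cap\ker E^\top$, and the pairings of $T$ and $P$ agree on $\Lambda_l\times\Lambda_r$. Let $\Lambda_0$ be the submodule of those $x\in\Lambda_r$ that pair to zero with all of $\Lambda_l$. Let $\cX_P\subseteq\cZ(P)$ and $\cY_P\subseteq\cZ(P^\top)$ be the images of $\Lambda_r$ and $\Lambda_l$. Then
\begin{equation}\label{eq:common}
\cW\cong\Lambda_r/\Lambda_0\cong\cX_P/(\cX_P\cap\cY_P^\perp).
\end{equation}

We next show that $\cX_P$ is large. Put $H=\ker P+\ker E$. Since $\ker P\cap\ker E\subseteq\ker T$,
\[
\dim_{\cK}H\ge(n-\nrank P)+(n-\nrank E)-(n-\nrank T)=n-s.
\]
As $\ker P\subseteq\Lambda(P)$, we have
\begin{equation}\label{eq:modular}
\Lambda(P)\cap H=\ker P+\Lambda_r.
\end{equation}
Thus $\cZ(P)/\cX_P$ is a quotient of $\Lambda(P)/(\Lambda(P)\cap H)$. The latter module is finitely generated, because $\Lambda(P)/\ker P$ is, and it embeds in the $\cK$-vector space $\cK^n/H$ of dimension at most $s$. Since $\cO$ is a principal ideal domain, it is free of rank at most $s$. Hence
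\[
g\big(\cZ(P)/\cX_P\big)\le s.
\]
The same argument for the transposes gives $g(\cZ(P^\top)/\cY_P)\le s$. By Lemma~\ref{lem:root}, $\cY_P^\perp$ is the dual of $\cZ(P^\top)/\cY_P$, so
\[
g(\cX_P\cap\cY_P^\perp)\le g(\cY_P^\perp)\le s.
\]
Let $(\mu_i)$ be the type of $\cX_P$. Lemma~\ref{lem:inter} and \eqref{eq:common} give $e_{i+s}\le\mu_i\le e_i$ and $\mu_{i+s}\le\nu_i\le\mu_i$, which proves \eqref{eq:main}. If $s=0$, then $\cX_P=\cZ(P)$ and $\cY_P^\perp=0$, and \eqref{eq:common} is the asserted isomorphism.
\end{proof}

\begin{remark}
By the upper bound, $\cW\ne0$ implies that $\lambda_0$ is an eigenvalue of $P$, whether or not the normal rank was determined correctly. Example~\ref{ex:sharp} shows that the lower bound can be attained for all $i$ at once. The proof applies unchanged to holomorphic matrix functions.
\end{remark}

We now determine the remaining parts of the root space of $T$.

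\begin{theorem}\label{thm:four}
Let $E$ be any rank-completing perturbation of $P$. Then $\Phi=[X_P\ \,X_E]$ and $\Psi=[Y_P\ \,Y_E]$ are regular, and at every $\lambda_0\in\C\cup\{\infty\}$ we have:
\begin{enumerate}
\item[\rm 1)] $\cX/(\cX\cap\cY^\perp)\cong\cZ(P)$;
\item[\rm 2)] $\cY^\perp/(\cX\cap\cY^\perp)\cong\cZ(E)$;
\item[\rm 3)] $\cX\cap\cY^\perp\cong\cZ(\Phi)$;
\item[\rm 4)] $\cZ(T)/(\cX+\cY^\perp)\cong\cZ(\Psi)$.
\end{enumerate}
At $\infty$, the matrices $\Phi$ and $\Psi$ are reversed column by column. In particular, if $\chi_F$ denotes the product of the invariant polynomials of $F$, then for some constant $c\neq0$
\begin{equation}\label{eq:det}
\det T=c\,\chi_P\,\chi_E\,\det\Phi\,\det\Psi .
\end{equation}
\end{theorem}

\begin{proof}
We have $s=0$. The bound on $\dim H$ in the previous proof and a count of dimensions give $\cK^n=\ker P\oplus\ker E$, and similarly for the transposes. So $\Phi$ and $\Psi$ are regular. Part 1) is contained in Theorem~\ref{thm:main}.

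2) Let $\cX'\subseteq\cZ(T)$ and $\cY'\subseteq\cZ(T^\top)$ be defined like $\cX$ and $\cY$, with $P$ in the place of $E$. We claim that $\cY^\perp=\cX'$. For $x\in\Lambda(T)$ and $y\in\Lambda_l$ we have $\langle y,x\rangle_T=\langle y,x\rangle_P$. Moreover $\Lambda(P^\top)=\ker P^\top+\Lambda_l$ by the transposed form of \eqref{eq:modular}. Hence the class of $x$ lies in $\cY^\perp$ if and only if $\langle y,x\rangle_P=0$ for all $y\in\Lambda(P^\top)$. By Lemma~\ref{lem:root} this means $x\in\cO^n+\ker P$, that is, the class of $x$ lies in $\cX'$.

The hypothesis is symmetric in $P$ and $E$, so also $(\cY')^\perp=\cX$. Part 1) with $P$ and $E$ interchanged now reads $\cY^\perp/(\cY^\perp\cap\cX)\cong\cZ(E)$.

3) Let $(c_1,c_2)\in\Lambda(\Phi)$, so that $v=X_Pc_1+X_Ec_2\in\cO^n$. Then $TX_Ec_2=Pv\in\cO^n$. Hence $X_Ec_2$ defines a class in $\cZ(T)$. This class is also represented by $-X_Pc_1$, so it lies in $\cX\cap\cX'$. Every class in $\cX\cap\cX'$ arises in this way, since it has representatives in $\ker E$ and in $\ker P$ that differ by an element of $\cO^n$. The class is zero if and only if $X_Pc_1$ and $X_Ec_2$ are holomorphic. As $X_P(\lambda_0)$ and $X_E(\lambda_0)$ have full column rank, this happens if and only if $(c_1,c_2)\in\cO^n$. Thus $\cZ(\Phi)\cong\cX\cap\cX'=\cX\cap\cY^\perp$.

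4) The module $\cZ(T)/(\cX+\cY^\perp)$ is dual to $\cY\cap\cX^\perp$, which is isomorphic to $\cZ(\Psi)$ by 3) applied to the transposes.

The dimensions of the four modules add up to $\dim\cZ(T)$. So both sides of \eqref{eq:det} vanish to the same order at every point of $\C$.
\end{proof}

For the perturbations \eqref{eq:UDV}, let $M$ and $N$ be the sums of the right and of the left minimal indices of $P$, and define
\[
p(\lambda)=\det\big(V^\top X_P(\lambda)\big),\qquad q(\lambda)=\det\big(U^\top Y_P(\lambda)\big).
\]
These polynomials occur in \cite{HMP1,HMPpoly}. We count $\infty$ as a root of $p$ of multiplicity $M-\deg p$, and as a root of $q$ of multiplicity $N-\deg q$.

\begin{corollary}\label{cor:UDV}
Let $\nrank P=n-k$. The polynomial $T$ in \eqref{eq:UDV} is regular if and only if $pq\not\equiv0$. In that case:
\begin{enumerate}
\item[\rm 1)] The modules in parts {\rm 2)--4)} of Theorem~\ref{thm:four} are isomorphic to $\cZ(D)$, $\cZ(V^\top X_P)$, and $\cZ(U^\top Y_P)$, and $\det T$ is a nonzero constant multiple of $\chi_P\,(\det D)\,p\,q$.
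\item[\rm 2)] The partial multiplicities of $T$ and $P$ at $\lambda_0$ agree if and only if $\lambda_0$ is neither an eigenvalue of $D$ nor a root of $p$ or $q$. If so, all vectors of all Jordan chains of $T$ at $\lambda_0$ satisfy \eqref{eq:test}.
\item[\rm 3)] The test \eqref{eq:test} is correct at every simple eigenvalue of $T$.
\end{enumerate}
\end{corollary}

\begin{proof}
For $X_E$ we can take a constant basis of $\ker V^\top$. If $W^\top$ is a left inverse of $X_E$, then $[V\ \,W]$ is nonsingular and
\[
[V\ \,W]^\top\Phi=\begin{bmatrix}V^\top X_P&0\\W^\top X_P&I\end{bmatrix}.
\]
The analogous formula holds for $\Psi$. Also, $E=UDV^\top$ is strictly equivalent to $\diag(D,0)$. So if $T$ is regular, Theorem~\ref{thm:four} gives $pq\not\equiv0$ and 1). Conversely, let $pq\not\equiv0$ and $Tx=0$. Multiplication by $Y_P^\top$ gives $V^\top x=0$. Then $Px=0$, so $x=X_Pc$ with $V^\top X_Pc=0$, and $x=0$.

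By a comparison of dimensions, $\cZ(T)\cong\cZ(P)$ if and only if the three modules in 1) vanish. Then $\cY^\perp=0$ and $\cX=\cZ(T)$, which proves 2). If $\dim\cZ(T)=1$, then $\cW\ne0$ if and only if $\cX\ne0$ and $\cY\ne0$, which is 3).
\end{proof}

The generic classification now follows without the semisimplicity assumed in \cite{HMPpoly}. As usual, generic means outside a proper algebraic subset.

\begin{corollary}\label{cor:generic}
Let $P$ be any $n\times n$ matrix polynomial of normal rank $n-k$, and let $D$ be regular and have no eigenvalue in common with $P$. For generic $(U,V)$, the polynomial \eqref{eq:UDV} is regular and its eigenvalues are the following:
\begin{enumerate}
\item[\rm 1)] those of $P$, with unchanged partial multiplicities, where $V^\top x=0$ and $U^\top y=0$;
\item[\rm 2)] those of $D$, with unchanged partial multiplicities, where $V^\top x\ne0$ and $U^\top y\ne0$;
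\item[\rm 3)] $M$ simple eigenvalues, where $V^\top x=0$ and $U^\top y\ne0$;
\item[\rm 4)] $N$ simple eigenvalues, where $V^\top x\ne0$ and $U^\top y=0$.
\end{enumerate}
Here $x$ and $y$ are any right and left eigenvectors. If instead $P=P^\top$ and $V=U$ is a generic real or complex matrix, then the groups {\rm 3)} and {\rm 4)} are replaced by $M$ distinct eigenvalues of algebraic multiplicity exactly two.
\end{corollary}

\begin{proof}
By \cite[Lem.~3.1]{HMPpoly}, or \cite[Lem.~4.5]{HMP1} for pencils, $p$ has $M$ simple finite roots for generic $V$. Likewise $q$ has $N$ simple finite roots for generic $U$. As $X_P(\mu)$ and $Y_P(\mu)$ have full column rank for each $\mu$, these roots generically avoid any given finite set. Choosing $U$ after $V$ shows that the resultant of $p$ and $q$ does not vanish identically. So, generically, exactly one of the four modules of Theorem~\ref{thm:four} is nonzero at each eigenvalue of $T$. In the four cases the pair $(\cX,\cY)$ equals
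\[
\big(\cZ(T),\cZ(T^\top)\big),\qquad(0,0),\qquad\big(\cZ(T),0\big),\qquad\big(0,\cZ(T^\top)\big),
\]
respectively, which gives 1)--4). In the symmetric case we may take $Y_P=X_P$, so $q=p$. Real $U$ are covered because a nonzero polynomial cannot vanish at all real points.
\end{proof}

The last statement accounts for the double random eigenvalues reported in \cite{HMP3}. The minimal indices and the sign characteristic can also be recovered without genericity.

For the minimal indices, assume that the coefficient of $\lambda^d$ in $T$ is nonsingular. For regular $T$ this can be arranged by a M\"obius transformation, which preserves minimal indices \cite{MMMM}. The Jordan chains of $T$ then give the resolvent form $T(\lambda)^{-1}=X(\lambda I-J)^{-1}Y^\top$, in which $X(\lambda I-J)^{-1}c\equiv0$ only for $c=0$; see \cite[Ch.~2]{GLR}. The next result is related to the generic description of the minimal reducing subspace in \cite[Sec.~3]{HMP2}.

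\begin{proposition}\label{prop:min}
Let $T$ in \eqref{eq:UDV} be as just described, let $m_1,\dots,m_k$ be the right minimal indices of $P$, and put $C=Y^\top U$. Then
\[
\rank\,[C\ \ JC\ \ \cdots\ \ J^{j-1}C]=\sum_{i=1}^k\min(j,\,m_i+d)\qquad\text{for all }j\ge1.
\]
The left minimal indices are obtained in the same way from $J^\top$ and $X^\top V$.
\end{proposition}

\begin{proof}
Let $w=\sum_{i<j}w_i\lambda^i$ with $w_i\in\C^k$. The strictly proper part of $x=T^{-1}Uw$ is $X(\lambda I-J)^{-1}\sum_iJ^iCw_i$. So the nullity of the matrix in the statement is the dimension of the space of those $w$ for which $x$ is a polynomial. Now $T$ maps $\ker P$ into the range of $U$, and hence onto it, as both have dimension $k$. Also $T$ raises the degree of a polynomial vector by exactly $d$. Thus these $w$ correspond bijectively to the polynomial null vectors of $P$ of degree at most $j-1-d$. The nullity is therefore $\sum_i\max(j-d-m_i,0)$, and the matrix has $jk$ columns.
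\end{proof}

If $P$ has Hermitian coefficients and $\lambda_0$ is real, then Rellich's theorem diagonalizes $P(\lambda)$ for real $\lambda$ near $\lambda_0$ by an analytic unitary matrix. The nonzero diagonal entries have the form $c_it^{e_i}+\cdots$ with $c_i\ne0$. The signs of the $c_i$ with $e_i>0$ form the sign characteristic \cite{MNTX}. Write $x^\sharp(\lambda)=\overline{x(\bar\lambda)}$.

\begin{proposition}\label{prop:sign}
Let $P$ and $E$ have Hermitian (for instance, real symmetric) coefficients, let $s=0$, and let $\lambda_0$ be real. For $j\geq1$, the numbers of positive and negative signs attached to the partial multiplicities $e_i=j$ of $P$ are the positive and negative indices of inertia of the Hermitian form $\langle x^\sharp,t^{j-1}x\rangle_T$ on $\{x\in\cW:t^jx=0\}$.
\end{proposition}

\begin{proof}
The map $x\mapsto x^\sharp$ takes $\Lambda_r$ onto $\Lambda_l$. So the form is well defined on $\cW$, and the isomorphism of Theorem~\ref{thm:main} carries it to $\langle x^\sharp,t^{j-1}x\rangle_P$ on $\cZ(P)$. In Rellich's coordinates this is
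\[
\sum_i\Res\,(c_it^{e_i+j-1}+\cdots)\,x_i^\sharp x_i,
\]
where $x_i$ has a pole of order at most $\min(j,e_i)$. The $i$th term vanishes unless $e_i=j$. For $e_i=j$ it is $c_i$ times the squared modulus of the coefficient of $t^{-j}$ in $x_i$.
\end{proof}

\begin{summary}
Whenever \eqref{eq:UDV} is regular, its $nd$ eigenvalues, counted with multiplicity, consist of the true eigenvalues, the $kd$ prescribed eigenvalues, the $M$ roots of $p$, and the $N$ roots of $q$. The groups may overlap, and Theorem~\ref{thm:four} separates them inside each root space. For a pencil $P=A-\lambda B$, regard $\cX$ and $\cY$ as subspaces of $\C^n$ with basis matrices $X$ and $Y$. Then $Y^\top TX=Y^\top PX$. By \eqref{eq:pencilpair} and Theorem~\ref{thm:main}, the pencil
\[
Y^\top(A-\lambda B)X
\]
is strictly equivalent to the direct sum of the Jordan blocks of $A-\lambda B$ at $\lambda_0$, bordered by zero rows and columns. In particular, the algebraic multiplicity of a finite $\lambda_0$ as an eigenvalue of $A-\lambda B$ is $\rank(Y^\top BX)$.
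\end{summary}

\section{A perturbation method for inexact data}\label{sec:method}
Individual Jordan chains cannot be computed reliably, and a rounded singular polynomial is usually regular. We therefore work with the span of all chains that belong to a disk, and replace exact orthogonality by a penalty. We take the unit disk, with boundary $\TT$. Other disks are reached by an affine change of variable, and their exteriors by reversal.

Let $\|F\|_\infty=\max_{\lambda\in\TT}\|F(\lambda)\|_2$. Let $L^2$ be the space of square integrable functions $\TT\to\C^n$ for normalized arc length. It is the orthogonal sum of $H_+$ and $H_-$, which are spanned by the nonnegative and by the negative powers of $\lambda$. Let $\Pi$ be the orthogonal projection onto $H_-$. The bilinear form
\[
(f,g)=\frac1{2\pi i}\oint_\TT f^\top g\,d\lambda
\]
satisfies $|(f,g)|\le\|f\|\,\|g\|$ and vanishes on $H_+\times H_+$. For an $n\times n$ matrix polynomial $F$ put
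\[
\cN(F)=\{x\in H_-:Fx\in H_+\}.
\]
If $F$ is invertible on $\TT$, then $\cN(F)=\Pi(F^{-1}H_+)$ is the finite-dimensional span of the chains \eqref{eq:chain} for the eigenvalues in the disk.

Since $P$ and $P^\top$ map $H_+$ into itself, any $x,y\in L^2$ with $Px\in H_+$ and $P^\top y\in H_+$ satisfy
\begin{equation}\label{eq:proj}
\Pi x\in\cN(P),\qquad\Pi y\in\cN(P^\top),\qquad(y,Px)=(\Pi y,P\,\Pi x).
\end{equation}
Let $\cN_0(P)$ consist of the $x\in\cN(P)$ with $(y,Px)=0$ for all $y\in\cN(P^\top)$. By \eqref{eq:proj}, both $\cN(P)$ and $\cN_0(P)$ are invariant under the shift $x\mapsto\Pi(\lambda x)$.

\begin{lemma}\label{lem:hardy}
Let $P$ have no eigenvalue on $\TT$ and $a$ eigenvalues, counted with multiplicity, in the unit disk.
\begin{enumerate}
\item[\rm 1)] The space $\cN(P)/\cN_0(P)$ has dimension $a$. The operator $S$ induced on it by the shift has these $a$ eigenvalues, with the same partial multiplicities as $P$.
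\item[\rm 2)] There is a $\gamma\in(0,1]$ such that for $F=P$ and $F=P^\top$
\begin{equation}\label{eq:gamma}
\|\Pi(Fx)\|\ge\gamma\,\dist\big(x,\cN(F)\big)\qquad\text{for all }x\in H_-.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The operators $\mathcal T_F:x\mapsto\Pi(Fx)$ on $H_-$ satisfy $\mathcal T_{FG}=\mathcal T_F\mathcal T_G$ for matrix polynomials $F$ and $G$. Let $P=F_1\Sigma F_2$ be the Smith form, with unimodular $F_1,F_2$. The operators belonging to $F_1$, $F_2$, and their transposes are boundedly invertible and commute with the shift. By \eqref{eq:proj}, $\mathcal T_{F_2}$ and $\mathcal T_{F_1^\top}$ carry $\cN(P)$, $\cN(P^\top)$, and their pairing to those of $\Sigma$. So it suffices to consider a scalar polynomial $f$.

If $f=0$, then $\cN(f)=\cN_0(f)=H_-$ and there is nothing to prove. Otherwise $f$ has no zero on $\TT$, and $x\mapsto\Pi(x/f)$ is a bounded right inverse of $\mathcal T_f$, which gives 2). Moreover $\cN(f)$ is the direct sum of the root spaces of $f$ in the disk, and $(y,fx)$ is the sum of their residue pairings. Now 1) follows from Lemma~\ref{lem:root}.
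\end{proof}

We regard $S$ as an $a\times a$ matrix with respect to an orthonormal basis of the quotient. Thus $S-\lambda I$ is a model of the regular part of $P$ in the disk. Neither $S$ nor $\gamma$ depends on the perturbation.

Suppose that we only know matrix polynomials $\wh P\approx P$ and $\wh T\approx T$. The error in $\wh T$ may include the backward error of an eigensolver. For $\delta>0$ we give $\cN(\wh T)$ and $\cN(\wh T^\top)$ the Hilbert space norms
\begin{equation}\label{eq:norm}
|x|^2=\|x\|^2+\delta^{-2}\,\|\Pi(\wh Px)\|^2,\qquad
|y|^2=\|y\|^2+\delta^{-2}\,\|\Pi(\wh P^\top y)\|^2.
\end{equation}
For $j=0,1$, let $G_j$ be the matrix of the bilinear form $(y,\lambda^j\wh Px)$ in bases that are orthonormal for these norms, with rows indexed by the basis of $\cN(\wh T^\top)$. Let $G_0=Q\Sigma Z^*$ be a singular value decomposition, with singular values $\sigma_1\ge\sigma_2\ge\cdots$ continued by zeros. Truncating this decomposition is analogous to balanced truncation \cite{Moo81}.

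\begin{theorem}\label{thm:stable}
Let $E$ be any rank-completing perturbation of $P$, and suppose that $\|P\|_\infty\le1$ and $\|T^{-1}\|_\infty\le\kappa$ with $\kappa\ge1$. Then $P$ has no eigenvalue on $\TT$. Let $a$, $S$, and $\gamma$ be as in Lemma~\ref{lem:hardy}, and assume that
\begin{equation}\label{eq:noise}
\|\wh P-P\|_\infty\le\eta,\qquad\|\wh T-T\|_\infty\le\eta,\qquad4\kappa\eta\le\delta\le\frac{\gamma}{60\,\kappa^2}.
\end{equation}
Then, with $\varepsilon=5\delta/\gamma$, the following statements hold.
\begin{enumerate}
\item[\rm 1)] We have $\sigma_{a+1}(G_0)\le\varepsilon\le1/(12\kappa^2)$, and $\sigma_a(G_0)\ge1/(6\kappa^2)$ if $a\ge1$.
\item[\rm 2)] Let $Q_a$ and $Z_a$ be the first $a$ columns of $Q$ and $Z$. There are $a\times a$ matrices $L$ and $R$ with $\|L\|_2,\|R\|_2\le1$ and $\|(LR)^{-1}\|_2\le12\kappa^2$ such that
\[
\|Q_a^*G_1Z_a-LSR\|_2\le\varepsilon,\qquad\|Q_a^*G_0Z_a-LR\|_2\le\varepsilon.
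\]
\end{enumerate}
Thus $Q_a^*(G_1-\lambda G_0)Z_a$ is within $\varepsilon$ of a regular pencil whose Jordan structure is exactly that of $P$ in the unit disk.
\end{theorem}

\begin{proof}
On $\TT$ we have $\rank P(\lambda)\ge n-\nrank E=\nrank P$, so $P$ has no eigenvalue there. Since $\kappa\eta\le1/2$, the polynomial $\wh T$ is invertible on $\TT$ and
\begin{equation}\label{eq:inv}
\|\wh T^{-1}\|_\infty\le2\kappa,\qquad\|\wh T^{-1}-T^{-1}\|_\infty\le2\kappa^2\eta\le\kappa\delta/2.
\end{equation}

\emph{Step 1: approximate factorization.} Let $x\in\cN(\wh T)$ and $y\in\cN(\wh T^\top)$ with $|x|,|y|\le1$. Let $x_0$ and $y_0$ be their orthogonal projections in $L^2$ onto $\cN(P)$ and $\cN(P^\top)$. We have $\|\Pi(Px)\|\le\delta+\eta\le2\delta$. Hence $\|x-x_0\|\le2\delta/\gamma$ by \eqref{eq:gamma}, and the same holds for $y$. It follows that
\[
\big|(y,\lambda^j\wh Px)-(y_0,\lambda^jPx_0)\big|\le\eta+4\delta/\gamma\le\varepsilon,\qquad j=0,1.
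\]
Let $R_0$ be the matrix of the map that sends $x$ to the class of $x_0$ in $\cN(P)/\cN_0(P)$. Let $L_0$ be the matrix of the bilinear form $(y_0,Pz)$ in the variables $y\in\cN(\wh T^\top)$ and $z\in\cN(P)/\cN_0(P)$. Both have norm at most $1$. By \eqref{eq:proj} we have $(y_0,\lambda Px_0)=(y_0,P\,\Pi(\lambda x_0))$, and therefore
\begin{equation}\label{eq:fact}
\|G_j-L_0S^jR_0\|_2\le\varepsilon,\qquad j=0,1.
\end{equation}
As $L_0R_0$ has rank at most $a$, this gives $\sigma_{a+1}(G_0)\le\varepsilon$.

\emph{Step 2: chains of controlled norm.} We first note that
\begin{equation}\label{eq:PTP}
PT^{-1}P=P.
\end{equation}
Indeed, both sides vanish on $\ker P$, they agree on $\ker E$ because $Px=Tx$ there, and these two null spaces are complementary.

Let $\mathcal V$ be the orthogonal complement of $\cN_0(P^\top)$ in $\cN(P^\top)$. It has dimension $a$ by Lemma~\ref{lem:hardy}. Take $y\in\mathcal V$ with $\|y\|=1$ and define on $\TT$
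\[
f=\overline{\lambda y},\qquad h=P^\top y.
\]
Both functions lie in $H_+$ and have norm at most $1$. For $w\in L^2$, the number $(w,f)$ is the Hermitian inner product of $w$ with $y$. In particular $(y,f)=1$.

Suppose that $z\in L^2$ and $P^\top z=0$. Then $\Pi z\in\cN_0(P^\top)$ by \eqref{eq:proj}, so $z$ is orthogonal to $y$, that is, $(z,f)=0$. By \eqref{eq:PTP} this applies to $z=w-T^{-\top}P^\top w$ for every $w\in L^2$, and gives $(w,f-PT^{-1}f)=0$. Hence
\[
PT^{-1}f=f.
\]
We also have $P^\top T^{-\top}h=h$ by \eqref{eq:PTP}. Put $x'=\Pi(T^{-1}f)$ and $y'=\Pi(T^{-\top}h)$. These vectors have norm at most $\kappa$. By \eqref{eq:proj}, they satisfy $x'\in\cN(P)$, $y'\in\cN(P^\top)$, and
\[
(y',Px')=(T^{-\top}P^\top y,\,f)=(y,PT^{-1}f)=(y,f)=1.
\]

\emph{Step 3: the effect of the errors.} Put
\[
\wh x=\Pi(\wh T^{-1}f)\in\cN(\wh T),\qquad\wh y=\Pi(\wh T^{-\top}h)\in\cN(\wh T^\top).
\]
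By \eqref{eq:inv}, $\|\wh x\|\le2\kappa$ and $\|\wh x-x'\|\le\kappa\delta/2$. Since $\Pi(Px')=0$, we get
\[
\|\Pi(\wh P\wh x)\|\le2\kappa\eta+\kappa\delta/2\le\kappa\delta.
\]
Thus $|\wh x|^2\le5\kappa^2$. The same estimates hold for $\wh y$. Replacing $\wh P$ by $P$, then $\wh y$ by $y'$, and then $\wh x$ by $x'$, we find
\[
\big|(\wh y,\wh P\wh x)-1\big|\le4\kappa^2\eta+\kappa^2\delta+\tfrac12\kappa^2\delta\le\tfrac52\kappa^2\delta\le\tfrac1{24}.
\]
So $\wh x$ and $\wh y$ are nonzero, and
\[
\big|(\wh y,\wh P\wh x)\big|\ge\frac{23}{24}\ge\frac{|\wh x|\,|\wh y|}{6\kappa^2}.
\]
The map $y\mapsto\wh y$ is linear, and we have just seen that it is injective on $\mathcal V$. Hence $G_0^\top$ is bounded below by $1/(6\kappa^2)$ on a subspace of dimension $a$. This completes the proof of 1).

For 2), take $L=Q_a^*L_0$ and $R=R_0Z_a$. The error bounds follow from \eqref{eq:fact}, and $\sigma_a(LR)\ge\sigma_a(G_0)-\varepsilon\ge1/(12\kappa^2)$.
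\end{proof}

With $\delta=4\kappa\eta$, the theorem applies whenever $0<\eta\le\gamma/(240\kappa^3)$ and gives the error $\varepsilon=20\kappa\eta/\gamma$. The value of $\gamma$ is not needed to carry out the computation.

No Jordan form is needed either. An ordered Schur form of $\wh T$, or of a linearization, yields pairs $(X,S_r)$ and $(Y,S_l)$ such that the columns of $X(\lambda I-S_r)^{-1}$ and $Y(\lambda I-S_l)^{-1}$ are bases of $\cN(\wh T)$ and $\cN(\wh T^\top)$. Write $\wh P=\sum_i\lambda^i\wh P_i$ and $C=\sum_i\wh P_iXS_r^i$. Expansion in powers of $\lambda^{-1}$ shows that the Gram matrix $\Omega_r$ of the first basis for the norm \eqref{eq:norm} solves the Stein equation
\begin{equation}\label{eq:stein}
\Omega_r-S_r^*\Omega_rS_r=X^*X+\delta^{-2}C^*C.
\end{equation}
The Gram matrix $\Omega_l$ is obtained in the same way from $Y$, $S_l$, and $\wh P^\top$. The same expansion gives
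\begin{equation}\label{eq:G}
G_j=(\Omega_l^{-1/2})^\top\Big(\sum_i\ \sum_{\substack{\alpha,\beta\ge0\\ \alpha+\beta=i+j-1}}(YS_l^\alpha)^\top\wh P_i\,XS_r^\beta\Big)\,\Omega_r^{-1/2}.
\end{equation}
This leads to Algorithm~1. For a pencil, the work after the Schur decomposition is $O(n^3)$.

\medskip\noindent
\begin{minipage}{\textwidth}
\hrule\smallskip
{\bf Algorithm~1: Regular part in the unit disk from any rank-completing perturbation}
\smallskip\hrule\smallskip
{\bf Input:} $\wh P$, $\wh T$, an error bound $\eta>0$, and a bound $\kappa\ge\max(1,\|T^{-1}\|_\infty)$.\\
{\bf Output:} A pencil that approximates the regular part of $P$ in the disk.\\[1mm]
\begin{tabular}{ll}
{\footnotesize 1:}&Compute $(X,S_r)$ and $(Y,S_l)$ for the eigenvalues of $\wh T$ in the disk.\\
{\footnotesize 2:}&Set $\delta=4\kappa\eta$ and compute $\Omega_r$ and $\Omega_l$ as in \eqref{eq:stein}.\\
{\footnotesize 3:}&Form $G_0$ and $G_1$ by \eqref{eq:G} and compute $G_0=Q\Sigma Z^*$.\\
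{\footnotesize 4:}&Let $a$ be the number of singular values larger than $1/(8\kappa^2)$.\\
{\footnotesize 5:}&Return $Q_a^*(G_1-\lambda G_0)Z_a$.
\end{tabular}
\smallskip\hrule
\end{minipage}
\medskip

It remains to discuss the sizes of $\gamma$ and $\kappa$. Let $\nrank P=n-k$ with $0<k<n$, let $\|P\|_\infty\le1$, and suppose that
\[
\omega:=\min_{\lambda\in\TT}\sigma_{n-k}(P(\lambda))>0.
\]
The next result shows that long singular blocks do not by themselves make $\gamma$ exponentially small, and that a random perturbation makes $\kappa$ polynomial in $n$, $d$, and $1/\omega$.

\begin{proposition}\label{prop:const}
\leavevmode
\begin{enumerate}
\item[\rm 1)] Let $P=F_1K(\lambda)F_2$ be a pencil with Kronecker canonical form $K$, and let $K_{\rm reg}$ be the regular part of $K$. Put
\[
\Gamma=\|F_1^{-1}\|_2\,\|F_2^{-1}\|_2\,\max\big(n,\|K_{\rm reg}^{-1}\|_\infty\big).
\]
Then $\omega\ge1/\Gamma$, and \eqref{eq:gamma} holds with $\gamma=1/\Gamma$.
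\item[\rm 2)] Let $P$ have degree at most $d$ and let $\|D^{-1}\|_\infty\le1$. Let $U,V\in\C^{n,k}$ be independent and uniformly distributed among the matrices with orthonormal columns. For $0<\rho<1$, with probability at least $1-\rho$ the polynomial \eqref{eq:UDV} satisfies
\[
\|T^{-1}\|_\infty\le\frac{8\pi^2n^4d^2}{\rho^2\,\omega^3}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
1) Inverting the last $j$ columns of the singular block $[0\ \,I_j]-\lambda[I_j\ \,0]$ gives a polynomial right inverse of norm at most $j$ on $\TT$. Its transpose is a polynomial left inverse of the transposed block. Combine these with $K_{\rm reg}^{-1}$ into a block diagonal matrix $K^-$, and put $F=F_2^{-1}K^-F_1^{-1}$. Then $\|F\|_\infty\le\Gamma$ and $PFP=P$, so $1\ge\omega\ge1/\Gamma$. Block by block, the operator $\mathcal F:x\mapsto\Pi(Fx)$ satisfies $\mathcal T_P\mathcal F\mathcal T_P=\mathcal T_P$. Hence $x-\mathcal F\mathcal T_Px\in\cN(P)$, which gives \eqref{eq:gamma} for $P$. The transpose is treated in the same way.

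2) For $\lambda\in\TT$ let $X$ and $Y$ be orthonormal bases of the null spaces of $P(\lambda)$ and $P(\lambda)^\top$. Put $G=V^\top X$ and $H=Y^\top U$. If these are invertible, then multiplication by $T$ verifies that
\[
T^{-1}=(I-XG^{-1}V^\top)\,P^\dagger\,(I-UH^{-1}Y^\top)+XG^{-1}D^{-1}H^{-1}Y^\top,
\]
where $P^\dagger$ is the pseudoinverse. Complementary nontrivial projections have equal norms, so
\begin{equation}\label{eq:kappa}
\|T(\lambda)^{-1}\|_2\le\frac{2}{\omega\,\sigma_k(G)\,\sigma_k(H)}.
\end{equation}
Let $\ell=\min(k,n-k)$. For fixed $\lambda$, the squares of the $\ell$ smallest singular values of $G$ form a Jacobi ensemble, with density proportional to $\prod_{i<j}(\xi_i-\xi_j)^2\prod_i(1-\xi_i)^{n-2\ell}$ on $[0,1]^\ell$; see \cite[Ch.~3]{Forr}. Rescaling the variables $1-\xi_i$ gives, for $0\le u\le1$,
\[
\mathbb P\big(\sigma_k(G)\le u\big)=1-(1-u^2)^{k(n-k)}\le n^2u^2/4.
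\]
Along $\TT$ we may choose $X$ locally so that its derivative with respect to arc length satisfies $X^*\dot X=0$. Then $\dot X=-P^\dagger\dot PX$, and Bernstein's inequality gives $\|\dot X\|_2\le d/\omega$. So $\sigma_k(G)$ is Lipschitz on $\TT$ with constant $d/\omega$.

Take $u=\rho\omega/(2\pi n^2d)$. If $\sigma_k(G)\le u$ somewhere on $\TT$, then the set on which $\sigma_k(G)\le2u$ has length at least $2u\omega/d$. Its expected length is at most $2\pi n^2u^2$. By Markov's inequality, the event has probability at most $\pi n^2du/\omega=\rho/2$. The same holds for $H$, and \eqref{eq:kappa} finishes the proof.
\end{proof}

\section{Examples}\label{sec:ex}
The following examples are exact and can be checked by hand.

\begin{example}
For $T=P_1+uu^\top$ from Section~\ref{sec:sym}, a Jordan chain at $0$ is $x_1=[0\ \,1\ \,0]^\top$, $x_2=[-1\ \,0\ \,1]^\top$. Since $u^\top x_2\ne0$, both $\cX$ and $\cY$ are spanned by $x_1$. Writing $P_1=A-\lambda B$, we have $x_1^\top Bx_1=0$. So $\cW=0$, and $0$ is correctly rejected.

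Now take $A-\lambda B=\diag(P_1,-\lambda)$, which has the simple eigenvalue $0$, together with $u=[0\ \,0\ \,1\ \,1]^\top$. Then $T=A-\lambda B+uu^\top$ has a single Jordan block of size $3$ at $0$, with the chain
\[
x_1=[0\ \,1\ \,0\ \,0]^\top,\qquad x_2=[0\ \,0\ \,1\ \,{-1}]^\top,\qquad x_3=[1\ \,0\ \,0\ \,{-1}]^\top.
\]
The regular part is thus not a direct summand of $T$. As before, $u^\top x_1=0$ and $x_1^\top Bx_1=0$, so these eigenvector quantities cannot distinguish the two cases. But now $u^\top x_2=0$ and $u^\top x_3\ne0$. Hence $X=Y=[x_1\ \,x_2]$ and
\[
Y^\top(A-\lambda B)X=\begin{bmatrix}0&0\\0&-\lambda\end{bmatrix},
\]
which exhibits the true simple eigenvalue.
\end{example}

\begin{example}\label{ex:sharp}
Let $J$ be a nilpotent Jordan matrix with at least $2s$ blocks, of arbitrary sizes $e_1\ge e_2\ge\cdots$, and let $P=\diag(J-\lambda I,\,0_k)$. Let $E_1$ have a one in each of the $s$ superdiagonal positions that join the blocks $2i-1$ and $2i$, $i=1,\dots,s$, and zeros elsewhere. Then $E=\diag(E_1,I_k)$ has rank $k+s$, and $T=P+E$ is regular.

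In a joined block of size $e_{2i-1}+e_{2i}$, the space $\cX$ is spanned by the first $e_{2i-1}$ coordinate vectors and $\cY$ by the last $e_{2i}$. These pair to zero by \eqref{eq:pencilpair}. The other blocks pass unchanged into $\cW$. Hence $\nu_i=e_{i+2s}$ for every $i$, and the lower bound in \eqref{eq:main} cannot be improved.
\end{example}

\begin{example}
For $0\le\theta\le1$ consider
\[
P_\theta=\frac12\begin{bmatrix}\lambda&\theta\\0&0\end{bmatrix},\qquad E=\frac12\begin{bmatrix}0&0\\0&1\end{bmatrix}.
\]
We may take $\kappa=4$ for all $\theta$. Fix $\theta>0$. Then \eqref{eq:gamma} holds with $\gamma=\theta/2$ for both $P_\theta$ and $P_0$, and $\|P_\theta-P_0\|_\infty=\gamma$. The pencil $P_0$ has the eigenvalue $0$, while $P_\theta$ has none. So no method can determine $a$ from data with error $\eta=\gamma$. In terms of $\gamma$, the admissible noise level in Theorem~\ref{thm:stable} is therefore optimal up to a factor depending only on $\kappa$.
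\end{example}

\section{Conclusions}\label{sec:concl}
A rank-completing perturbation does not have to be generic. As soon as the perturbed matrix polynomial is regular, its Jordan chains determine the true eigenvalues with all their partial multiplicities, and the sign characteristic in the Hermitian case. For perturbations of the form \eqref{eq:UDV} we have also recovered the minimal indices. This covers real symmetric and sparse perturbations. Overestimating the rank deficiency can cause Jordan blocks to be lost, within sharp limits, but cannot produce false eigenvalues.

For inexact data, one singular value decomposition recovers the regular part in a disk. Our analysis covers errors in the data and the backward error of the eigensolver, but not rounding errors in Lines 2--5 of Algorithm~1. We do not claim that the powers of $\kappa$ are optimal, or that $\gamma$ is comparable, for every individual $P$, to the distance to a singular polynomial with more eigenvalues.

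\end{document}
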